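\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AZ}{\mathcal{A}^{\mathbb{Z}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}

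\begin{document}

\title{A short proof of measure rigidity for bipermutative endomorphic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular automaton $\Phi$ on $\AZ$ is {\em bipermutative} if its local rule is a bijection in each of its two outermost variables, and {\em endomorphic} if it respects a group shift structure on $\AZ$. Suppose $\Phi$ has both properties, and its kernel has no nontrivial shift-invariant subgroups. Pivato proved that every $\Phi$-invariant, totally shift-ergodic measure of positive entropy is then uniform.

We give a short proof, valid for every neighbourhood and every group shift, abelian or not. First, positive entropy puts two generic points in one fibre of $\Phi$. The kernel element which carries one to the other must preserve the measure, so the whole kernel does. A count of cylinders then identifies the measure. We also derive Pivato's degree theorem and coset theorem from the same lemmas.
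\end{abstract}

\section{Introduction}

Let $\A$ be a finite alphabet, give $\AZ$ the product topology, and let $\sigma$ be the shift: $\sigma(\bx)_z=x_{z+1}$. Fix $\ell,r\geq0$. A {\bf local rule} $\phi:\A^{[-\ell..r]}\to\A$ defines a {\bf cellular automaton} (CA) $\Phi:\AZ\to\AZ$ by
\[
\Phi(\bx)_z \ = \ \phi(x_{z-\ell},\ldots,x_{z+r}).
\]
We call $\Phi$ {\bf bipermutative} if $\phi$ is a bijective function of its first variable whenever the others are held fixed, and likewise of its last variable. We write $d=\ell+r$ and $D=|\A|^d$, and assume $d\geq1$. (If $d=0$, a bipermutative CA has finite order, and hence no entropy.) The {\bf nearest neighbour} case is $\ell=0$, $r=1$.

Suppose $\AZ$ carries a topological group operation `$\bullet$' for which $\sigma$ is an automorphism. Then $\AZ$ is a {\bf group shift}; the operation need be neither abelian nor componentwise. A CA which is a homomorphism for this operation is an {\bf endomorphic} CA (ECA).

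\begin{example}\label{X:field}
Let $\A$ be a finite field, and let $\phi(a_0,a_1)=c_0a_0+c_1a_1$ with $c_0,c_1\neq0$. Then $\Phi$ is a bipermutative ECA for componentwise addition.
\end{example}

Let $\lambda$ denote the uniform Bernoulli measure on $\AZ$. When is a $\Phi$-invariant measure $\mu$ forced to equal $\lambda$? For Example \ref{X:field} over a prime field, Host, Maass and Mart\'{\i}nez \cite{HMM} showed that it is enough for $\mu$ to be $\sigma$-ergodic with entropy $h_\mu(\Phi)>0$. Call a $\sigma$-invariant measure {\bf totally $\sigma$-ergodic} if it is ergodic for every positive power of $\sigma$. Pivato \cite[\S5]{Pivato} proved the following rigidity theorem.

\begin{prop}\label{P:Pivato}
Let $\Phi$ be a bipermutative ECA on a group shift $\AZ$, and assume that the only $\sigma$-invariant subgroups of $\ker(\Phi)$ are the identity subgroup and $\ker(\Phi)$ itself. Then every $\Phi$-invariant, totally $\sigma$-ergodic measure $\mu$ with $h_\mu(\Phi)>0$ equals $\lambda$.
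\end{prop}

The proof in \cite{Pivato} disintegrates $\mu$ over the fibres of $\Phi$. It shows that the fibre measures are equidistributed, that their supports are cosets of a single subgroup, and finally that $\mu$ has maximal entropy for $\sigma$. Sablik \cite{Sablik} obtained more general theorems for abelian group shifts, using characters and the fibre measures of all powers of $\Phi$. The closest precedent for our argument is due to Tal \cite[\S3.3]{Tal}. He treats the rule $a_0+a_1$ on a finite abelian group by passing to the transposed automaton and computing the fibre measures from generic points. This adapts the method which Pivato used for multiplication CA in \cite[\S3]{Pivato}.

We take the use of generic points from these two authors. Our simplification is that Proposition \ref{P:Pivato} needs no description of the fibre measures. We work with the stabilizer of $\mu$ in $\ker(\Phi)$. This is automatically a $\sigma$-invariant subgroup, so it suffices to find {\em one} nonidentity element of it, and one pair of generic points supplies that.

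In \S\ref{S:fibre} we prove two standard facts about bipermutative CA. In \S\ref{S:eca} we prove Proposition \ref{P:Pivato}, using only one power of $\sigma$ (Theorem \ref{T:eca}). The remaining sections are not needed for this. They obtain the other two theorems of \cite{Pivato} from the same lemmas: in \S\ref{S:degree}, that any bipermutative CA is almost everywhere $K$-to-1 (Theorem \ref{T:degree}), and in \S\ref{S:mult}, the coset theorem for multiplication CA (Theorem \ref{T:mult}).

\paragraph*{Notation:} Measures are Borel probability measures unless we say otherwise, and `ergodic' includes `invariant'. The image of $\mu$ under a map $\gamma$ is $\gamma(\mu)$, and $\fB$ is the Borel sigma-algebra of $\AZ$. A {\bf cylinder of length $n$} is a set obtained by prescribing $n$ consecutive coordinates; the only cylinder of length $0$ is $\AZ$. Logarithms are to base $2$.

\section{Fibres of Bipermutative CA}\label{S:fibre}

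Let $\Phi$ be any bipermutative CA. Let $\fq$ be the partition of $\AZ$ according to the coordinates in $[-\ell..r)$; it consists of $D$ cylinders of length $d$. Let $\fp_m$ be the partition according to the coordinates in $[-m..m]$.

\begin{lemma}\label{L:cyl}
{\bf(a)} $\Phi$ maps each cylinder of length $n\geq d$ bijectively onto a cylinder of length $n-d$.

{\bf(b)} For every $m\geq0$, the partition $\fq\vee\Phi^{-1}\fp_m$ refines $\fp_m$.
\end{lemma}

\begin{proof}
Prescribe $\bx$ on $[i-\ell\,..\,j+r)$, where $j-i=n-d$, and consider the equations
\[
y_z \ = \ \phi(x_{z-\ell},\ldots,x_{z+r}),\qquad z\in\Z.
\]
Those with $i\leq z<j$ involve only prescribed coordinates of $\bx$, and say that $\by$ lies in a certain cylinder $\bV$ of length $n-d$. Fix $\by\in\bV$. By bipermutativity, the equations with $z=j,j+1,\ldots$ can be solved in turn, uniquely, for $x_{z+r}$, and those with $z=i-1,i-2,\ldots$ for $x_{z-\ell}$. This proves {\bf(a)}. When $i=j=0$, the equations with $|z|\leq m$ determine $\bx$ on $[-m-\ell\,..\,m+r]$, which proves {\bf(b)}.
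\end{proof}

In particular, $\Phi$ maps each compact set $\bQ\in\fq$ homeomorphically onto $\AZ$. So every fibre of $\Phi$ has exactly $D$ points, and $\Phi$ sends Borel sets to Borel sets.

Besides the monotonicity of conditional entropy, we use three textbook facts \cite[Ch.~4]{Walters}. Here $\mu$ is $\Phi$-invariant and $\fp$ is any finite partition.
\begin{description}
\item[(E1)] $h_\mu(\Phi)=\lim_{m\to\infty} h_\mu(\Phi,\fp_m)$.
\item[(E2)] $h_\mu(\Phi,\fp)=H_\mu\bigl(\fp\bigm|\bigvee_{t\geq1}\Phi^{-t}\fp\bigr)$.
\item[(E3)] If the sigma-algebras $\fS_m$ increase to $\fS$, then $H_\mu(\fp\mid\fS_m)\to H_\mu(\fp\mid\fS)$.
\end{description}
Part {\bf(a)} of the next lemma is the entropy formula of \cite{HMM}; see \cite[\S2]{Sablik} for general neighbourhoods.

\begin{lemma}\label{L:ent}
Let $\mu$ be $\Phi$-invariant.

{\bf(a)} $h_\mu(\Phi)=H_\mu(\fq\mid\Phi^{-1}\fB)$.

{\bf(b)} If $\Phi$ is injective on a Borel set $\bG$ with $\mu[\bG]=1$, then $h_\mu(\Phi)=0$.
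\end{lemma}

\begin{proof}
{\bf(a)} By {\bf(E2)} and then Lemma \ref{L:cyl}{\bf(b)},
\[
h_\mu(\Phi,\fp_m)\ \leq\ H_\mu(\fp_m\mid\Phi^{-1}\fp_m)\ \leq\ H_\mu(\fq\mid\Phi^{-1}\fp_m).
\]
Letting $m\to\infty$ and using {\bf(E1)} and {\bf(E3)} gives $h_\mu(\Phi)\leq H_\mu(\fq\mid\Phi^{-1}\fB)$. Conversely, $h_\mu(\Phi)\geq h_\mu(\Phi,\fq)\geq H_\mu(\fq\mid\Phi^{-1}\fB)$ by {\bf(E2)}.

{\bf(b)} By injectivity, each $\bQ\in\fq$ agrees on $\bG$ with the set $\Phi^{-1}(\Phi(\bQ\cap\bG))$, which belongs to $\Phi^{-1}\fB$. Hence $H_\mu(\fq\mid\Phi^{-1}\fB)=0$.
\end{proof}

\section{Endomorphic CA on Group Shifts}\label{S:eca}

Let $\AZ$ be a group shift with identity $\be$, let $\Phi$ be a bipermutative ECA, and let $\cK=\ker(\Phi)$. Being a fibre of $\Phi$, the group $\cK$ has $D$ elements. The shift permutes them, because it fixes $\be$ and commutes with $\Phi$. Choose $P\geq1$ so that $\sigma^P$ fixes every element of $\cK$. Proposition \ref{P:Pivato} is contained in:

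\begin{thm}\label{T:eca}
Suppose that $\{\be\}$ and $\cK$ are the only $\sigma$-invariant subgroups of $\cK$. Let $\mu$ be invariant under $\Phi$ and $\sigma$, and ergodic for $\sigma^P$. If $h_\mu(\Phi)>0$, then $\mu=\lambda$.
\end{thm}

Let $T$ be a continuous self-map of a compact metric space $X$, and let $\mu$ be $T$-ergodic. A point $x\in X$ is {\bf generic} if
\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f(T^nx)\ =\ \int f\,d\mu
\qquad\mbox{for every continuous } f:X\to\mathbb{R}.
\]
Let $\bG(T,\mu)$ be the set of generic points. It is enough to test a countable dense family of functions, so $\bG(T,\mu)$ is Borel, and it has measure $1$ by Birkhoff's theorem. The next observation is classical, and underlies both \cite[\S3]{Pivato} and \cite[\S3.2]{Tal}.

\begin{lemma}\label{L:gen}
Let $\gamma:X\to X$ be continuous and commute with $T$, and let $x\in\bG(T,\mu)$. Then $\gamma(x)\in\bG(T,\mu)$ if and only if $\gamma(\mu)=\mu$.
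\end{lemma}

\begin{proof}
The averages of $f$ along the orbit of $\gamma(x)$ are the averages of $f\circ\gamma$ along the orbit of $x$. So they converge to $\int f\,d\gamma(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eca}]
For $\bk\in\cK$, let $\tau_\bk(\bx)=\bx\bullet\bk$, and let
\[
\cJ\ =\ \{\bk\in\cK\;;\;\tau_\bk(\mu)=\mu\}.
\]
As a stabilizer, $\cJ$ is a subgroup of $\cK$. It is $\sigma$-invariant, because $\tau_{\sigma(\bk)}=\sigma\circ\tau_\bk\circ\sigma^{-1}$ and $\sigma(\mu)=\mu$.

\medskip\noindent{\bf Claim 1:} {\sl $\cJ=\cK$.}

\smallskip
Since $h_\mu(\Phi)>0$, Lemma \ref{L:ent}{\bf(b)} yields distinct points $\bx,\bx'\in\bG(\sigma^P,\mu)$ with $\Phi(\bx)=\Phi(\bx')$. Thus $\bx'=\tau_\bk(\bx)$ for some $\bk\in\cK\setminus\{\be\}$. The map $\tau_\bk$ commutes with $\sigma^P$, because $\sigma^P(\bk)=\bk$. So $\bk\in\cJ$ by Lemma \ref{L:gen}. Hence $\cJ\neq\{\be\}$, which forces $\cJ=\cK$.\hfill$\Diamond$

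\medskip\noindent{\bf Claim 2:} {\sl If $\bU$ is a cylinder of length at least $d$, then $\mu[\bU]=\mu[\Phi(\bU)]/D$.}

\smallskip
The fibre of $\Phi$ through any $\bx$ is $\bx\bullet\cK$, and $\Phi$ is injective on $\bU$ by Lemma \ref{L:cyl}{\bf(a)}. Hence
\[
\sum_{\bk\in\cK}\one_{\bU}(\bx\bullet\bk)\ =\ \one_{\Phi(\bU)}(\Phi(\bx)).
\]
Integrate with respect to $\mu$. The left side gives $D\,\mu[\bU]$ by Claim 1, and the right side gives $\mu[\Phi(\bU)]$ by $\Phi$-invariance.\hfill$\Diamond$

\medskip
By Lemma \ref{L:cyl}{\bf(a)}, $\Phi(\bU)$ is a cylinder shorter than $\bU$ by $d$. So Claim 2 and induction on $t\geq0$ show that every cylinder of length $td$ has measure $D^{-t}=|\A|^{-td}$. Therefore $\mu=\lambda$.
\end{proof}

\section{Degree of a Bipermutative CA}\label{S:degree}

In this section there is no group structure. Given a $\Phi$-invariant measure $\mu$, say that $\Phi$ is {\bf $K$-to-1} ($\mu$-a.e.) if there is a Borel set $\bG$ of measure $1$ such that $\mu$-almost every point has exactly $K$ preimages in $\bG$. (The further requirement in \cite{Pivato}, that $\Phi^{-1}(\bG)=\bG$ up to a null set, then follows from invariance.) The nearest neighbour case of the next result is the theorem of \cite[\S4]{Pivato}.

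\begin{thm}\label{T:degree}
Let $\Phi$ be bipermutative, and let $\mu$ be $\Phi$-invariant and $\sigma$-ergodic. Then there is an integer $K\in[1..D]$ such that $\Phi$ is $K$-to-1 {\rm($\mu$-a.e.)} and $h_\mu(\Phi)=\log K$.
\end{thm}

Tal \cite[\S3.1]{Tal} gives a short version of the proof by fibre measures. We count generic preimages instead. That this count gives the degree is known for general finite-to-one factor maps from the work of Yoo \cite{Yoo}.

\begin{proof}[Proof of Theorem \ref{T:degree}]
Let $\bG=\bG(\sigma,\mu)$, and define a finite measure $\nu$ by
\begin{equation}\label{E:nu}
\nu[\bE]\ =\ \int\bigl|\bE\cap\bG\cap\Phi^{-1}\{\by\}\bigr|\,d\mu(\by)
\ =\ \sum_{\bQ\in\fq}\mu\bigl[\Phi(\bE\cap\bG\cap\bQ)\bigr].
\end{equation}
Let $K$ be its total mass. Then $1\leq K\leq D$, since $\mu[\bG\cap\bQ]\leq\mu[\Phi(\bG\cap\bQ)]\leq1$ for each $\bQ$. The bijection $\sigma$ preserves $\bG$ and $\mu$ and commutes with $\Phi$, so it preserves $\nu$. Also, $\nu$ is carried by $\bG$. For continuous $f$, bounded convergence therefore gives
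\[
\int f\,d\nu\ =\ \int_{\bG}\frac1N\sum_{n=0}^{N-1}f\circ\sigma^n\,d\nu
\ \longrightarrow\ K\int f\,d\mu .
\]
Thus $\nu=K\mu$.

For any Borel set $\bF$, taking $\bE=\Phi^{-1}(\bF)$ in (\ref{E:nu}) gives
\[
K\,\mu[\bF]\ =\ \int_{\bF}\bigl|\bG\cap\Phi^{-1}\{\by\}\bigr|\,d\mu(\by).
\]
So almost every $\by$ has exactly $K$ preimages in $\bG$; in particular, $K$ is an integer.

For $\bQ\in\fq$, taking $\bE=\bQ\cap\Phi^{-1}(\bF)$ gives
\[
K\,\mu\bigl[\bQ\cap\Phi^{-1}(\bF)\bigr]\ =\ \mu\bigl[\bF\cap\Phi(\bG\cap\bQ)\bigr].
\]
So the conditional probability of $\bQ$ given $\Phi^{-1}\fB$ is $\frac1K\,\one_{\Phi(\bG\cap\bQ)}\circ\Phi$, which equals $1/K$ almost everywhere on $\bQ$. Hence $H_\mu(\fq\mid\Phi^{-1}\fB)=\log K$, and Lemma \ref{L:ent}{\bf(a)} completes the proof.
\end{proof}

\section{Multiplication CA on Finite Groups}\label{S:mult}

Let $\A$ be a finite group, let $\N=\{0,1,2,\ldots\}$, and define $\Phi:\A^\N\to\A^\N$ by $\Phi(\bx)_n=x_nx_{n+1}$. Write points of $\A^\N$ as $[b,\ba]$, where $b=x_0$ and $\ba=(x_1,x_2,\ldots)$. Given a measure $\mu$ on $\A^\N$, let $\mu_\ba$ be the conditional distribution of $b$ given $\ba$.

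\begin{thm}\label{T:mult}
If $\mu$ is $\Phi$-ergodic, then there is a subgroup $\cC$ of $\A$ such that, for almost every $\ba$, the measure $\mu_\ba$ is uniform on a right coset of $\cC$.
\end{thm}

This is the theorem of \cite[\S3]{Pivato}, without the assumption of $\sigma$-invariance, which Tal \cite[\S3.2]{Tal} observed to be unnecessary. The proof is theirs, shortened by defining $\cC$ as a stabilizer from the outset.

\begin{proof}[Proof of Theorem \ref{T:mult}]
For $c\in\A$, let $\gamma_c[b,\ba]=[cb,\ba]$. By associativity, $\gamma_c$ commutes with $\Phi$. Let $\cC$ be the subgroup $\{c\in\A\;;\;\gamma_c(\mu)=\mu\}$. By Lemma \ref{L:gen}, for every $\ba$ the set
\[
\{b\in\A\;;\;[b,\ba]\in\bG(\Phi,\mu)\}
\]
is either empty or a right coset of $\cC$. For almost every $\ba$ this set carries $\mu_\ba$, because $\bG(\Phi,\mu)$ has measure $1$. Finally, if $c\in\cC$, then $\gamma_c$ preserves $\mu$ and leaves $\ba$ unchanged. So for almost every $\ba$, we have $\mu_\ba(cb)=\mu_\ba(b)$ for all $b\in\A$ and $c\in\cC$. Thus $\mu_\ba$ is uniform on its coset.
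\end{proof}

\subsection*{Conclusion}

The proof of Theorem \ref{T:eca} uses each hypothesis on $\mu$ for one purpose. Positive entropy makes $\Phi$ noninjective on every set of full measure, ergodicity turns one such coincidence into a symmetry of $\mu$, and invariance under $\sigma$ and $\Phi$ spreads that symmetry until $\mu$ is uniform. The group law is there to supply the continuous maps $\tau_\bk$, which permute each fibre and commute with a power of $\sigma$.

For an arbitrary bipermutative CA, Theorem \ref{T:degree} shows that positive entropy still places several generic points in a typical fibre. But no translations are available to compare them. Which nonalgebraic local rules admit a substitute for the maps $\tau_\bk$?

\end{document}
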